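\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\VSTAT}{\mathrm{VSTAT}}
\newcommand{\cnorm}[1]{[\mkern-2.5mu[#1]\mkern-2.5mu]}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

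\title[The price of collinearity]{The Price of Collinearity: Sharp Sample Sizes for Efficient Pattern Recovery in Precision Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many observations an efficient method needs to recover the pattern of a sparse $p\times p$ precision matrix. Let $d$ be the row sparsity, $\kappa$ the smallest nonzero partial correlation in absolute value, and $M$ the largest variance inflation factor. We give a polynomial-time estimator that recovers the signed graph from $O\bigl((d^2M+\kappa^{-2})\log p\bigr)$ observations. It needs no irrepresentability or eigenvalue condition, and the guarantee extends to the pattern of any polyhedral gauge. We then show that the term $d^2M$ is optimal in both parameters among statistical query algorithms. For $2\le M\le d^{0.88}$ and $p$ polynomial in $d$, any such algorithm working at sample size $d^{2-\varepsilon}M$ makes superpolynomially many queries, on models that exhaustive search recovers from $d\,\mathrm{polylog}(d)$ observations. For all $d\ge3$ and $M\ge12$, the covariance deviation that our estimator tolerates is, up to a constant, the largest that any estimator can tolerate.
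\end{abstract}

\maketitle

\section{Introduction}

The zeros of a Gaussian precision matrix describe conditional independence. Its signs and ties describe finer structure, such as the colors of a colored graphical model \citep{HL08}. Recovering these patterns when there are fewer observations than variables is a basic task of high-dimensional statistics.

The standard guarantees for efficient methods require the model to be well conditioned. For the graphical lasso, \citet{Ravi11} obtained a sample size of order $d^2\log p$, under an irrepresentability condition and with constants that depend on several matrix norms. \citet{GKNW25} sharpened this result and extended it to penalties given by polyhedral atomic norms. Exhaustive search needs no such assumption. It recovers the graph from $O(d\kappa^{-2}\log p)$ observations however strongly the variables are correlated, but it takes time $p^{O(d)}$ \citep{MVL20}.

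It is therefore natural to ask which part of the classical requirements comes from the choice of estimator and which part comes from the need to compute. \citet{KKMM20} asked whether some sparse models are computationally hard to learn from few observations, and \citet{SWMM26} still list the polynomial-time question as open. \citet{KKMR24} gave low-degree evidence that about $d^2$ observations are needed, and left open whether this bound is tight.

We give a sharp answer in terms of one scale-free measure of conditioning, the largest variance inflation factor $M$. Up to logarithmic factors, a sample size of
\[
d^2M+\kappa^{-2}
\]
suffices in polynomial time. For $M\le d^{0.88}$, the first term cannot be lowered by any fixed power of $d$ by an efficient statistical query algorithm. The second term is needed by every estimator. In this sense irrepresentability is a requirement of the particular estimator, whereas the square of the degree and the first power of $M$ are computational requirements.

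\subsection{Problem Setup}\label{sec:setup}

Let $X$ be a centered random vector in $\R^p$ with positive definite covariance matrix $\Sigma^\ast$, and put $K^\ast=(\Sigma^\ast)^{-1}$. From independent copies $X^{(1)},\dots,X^{(n)}$ we form $\hat\Sigma=n^{-1}\sum_l X^{(l)}(X^{(l)})^\top$. The graph of $K^\ast$ joins $i\ne j$ when $K^\ast_{ij}\neq0$.

The number $\Sigma^\ast_{ii}K^\ast_{ii}\ge1$ is the \emph{variance inflation factor} of $X_i$. It is the variance of $X_i$ divided by the residual variance in the linear regression of $X_i$ on all other coordinates.

\begin{definition}\label{def:class}
The class $\G(p,d,M)$ consists of the positive definite $p\times p$ matrices $K$ that have at most $d$ nonzero entries in each row and satisfy
\[
\max_i\,(K^{-1})_{ii}K_{ii}\le M.
\]
The subclass $\G(p,d,M,\kappa)$ consists of those for which, in addition, $|K_{ij}|\ge\kappa\sqrt{K_{ii}K_{jj}}$ on every edge.
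\end{definition}

Both classes are invariant under rescaling of the variables. A condition number at most $M$ implies the bound on the variance inflation factors, but the converse is false. In particular, the largest eigenvalue of the correlation matrix may grow with $p$.

\subsection{Earlier work and scope of the results}

Irrepresentability is known to be avoidable. CLIME and its adaptive version do without it, with guarantees that depend on the $\ell_1$ norms of the rows of $K^\ast$ \citep{CLL11,CLZ16}. Under bounded eigenvalues, regression-based and debiased estimators attain the entrywise rate $\sqrt{\log p/n}$ \citep{RSZZ15,JvdG17}. Our estimator is assembled from known parts: the CLIME constraint, the square-root lasso \citep{BCW11}, the debiasing formula of \citet{JvdG15}, and $\ell_1$ minimization under a coordinatewise constraint, as in \citet{JN11}. What we add is an iteration of these steps that makes the costs of $M$ and $\kappa$ additive. That thresholding recovers polyhedral patterns beyond irrepresentability was shown for linear regression by \citet{GSST23}.

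The closest lower bounds are those of \citet{KKMR24} and \citet{BDT24}. They plant a sparse negative spike in the identity covariance, a model also studied by \citet{BB20}, and they reach a sample size of about $d^2$. We keep the negative spike but replace the identity by a strongly correlated Markov field. The bounds of \citet{ZWJ14} and \citet{LMW26} concern worst-case regression designs and estimators with sparse output, and do not apply to independent Gaussian observations.

Our computational lower bound has two limitations. It is an unconditional theorem about statistical query algorithms, and it does not cover all polynomial-time algorithms. It also matches the upper bound only for $M\le d^{0.88}$. We do not determine the optimal sample size for larger $M$.

\subsection{Contributions of the paper}

\emph{Recovery of all polyhedral patterns.}
Theorem~\ref{thm:main} is a deterministic entrywise bound on the scale of partial correlations. Its error does not depend on $d$ or $M$. Corollary~\ref{cor:pattern} deduces pattern recovery for any polyhedral gauge, including the skewed gauges and the vertex colors that the guarantees of \citet{GKNW25} exclude.

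\emph{The optimal deviation threshold.}
The estimator tolerates a covariance deviation of $1/(800\,d\sqrt M)$. By Proposition~\ref{prop:sharp}, no estimator tolerates $24/(d\sqrt M)$ in the same norm.

\emph{A matching computational lower bound.}
Theorem~\ref{thm:sq} shows that efficient statistical query algorithms need sample size $d^{2-\varepsilon}M$. Taking $M=d^{0.88}$ gives $d^{2.88-\varepsilon}$, so in this model the quadratic barrier is not the true one.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces patterns, the auxiliary norm and statistical queries. Section~\ref{sec:main} defines the estimator, states the results and compares them with the graphical lasso theory. Section~\ref{sec:roadmap} states four lemmas and derives the two theorems from them. The remaining proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $e_1,\dots,e_p$ is the standard basis. We write
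\[
\theta_i=K^\ast e_i,\qquad s_i=\sqrt{K^\ast_{ii}}.
\]

\subsection{Patterns and their margin}

Let $\|K\|_\diamond=\max_l\tr(V_lK)$ be a polyhedral gauge on the space $\Sym(p)$ of symmetric matrices, where the $V_l$ are the vertices of the dual polytope. The gauge may ignore some entries, such as the diagonal. Following \citet{GSST23} and \citet{GKNW25}, we identify the \emph{pattern} of $K$ with its active set
\[
\I_K=\{l\colon\tr(V_lK)=\|K\|_\diamond\}.
\]

\begin{definition}
The \emph{margin} of $K^\ast$ is
\[
\zeta=\inf\Bigl\{\max_{i,j}\frac{|K_{ij}-K^\ast_{ij}|}{s_is_j}\colon K\in\Sym(p),\ \I_K\not\subset\I_{K^\ast}\Bigr\}\in(0,\infty].
\]
\end{definition}

The margin is positive because an inactive index stays inactive under small perturbations.

\begin{example}\label{ex:forms}
Let $\|K\|_\diamond=\sum_r|f_r(K)|$ for a finite list of linear forms $f_r$. The pattern is the list of signs of the numbers $f_r(K)$. The inclusion $\I_K\subset\I_{K^\ast}$ holds exactly when each form that is nonzero at $K^\ast$ has the same sign at $K$.

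The off-diagonal entries $K_{ij}$ give the signed graph, and then $\zeta\ge\kappa$ on $\G(p,d,M,\kappa)$. Adding the forms $K_{ij}-K_{i'j'}$ and $K_{ii}-K_{jj}$ gives edge and vertex colors. The off-diagonal forms $K_{ij}$ and $K_{ij}\pm K_{i'j'}$ give the SLOPE pattern for strictly decreasing positive weights.
\end{example}

\subsection{The auxiliary norm}

Consider the $2p$ vectors
\[
\mathcal A=\bigl\{e_i/\sqrt{\Sigma^\ast_{ii}},\ \ \theta_i/s_i\colon i=1,\dots,p\bigr\}.
\]
The variables $a^\top X$, $a\in\mathcal A$, are the standardized coordinates and the standardized regression residuals. All have variance one. For $E\in\Sym(p)$ we set
\[
\cnorm{E}=\cnorm{E}_{K^\ast}=\max_{a,b\in\mathcal A}|a^\top Eb|.
\]
The deviation $\cnorm{\hat\Sigma-\Sigma^\ast}$ does not change when the variables are rescaled.

\subsection{Statistical queries}

We use the model of \citet{Kearns98}, in the form given by \citet{FGRVX17}. The algorithm has access to a distribution $P$ on $\R^p$ through an oracle $\VSTAT(n)$. A query is a measurable function $\varphi\colon\R^p\to[0,1]$. If $q=\E_P\varphi$, the oracle may return any number within
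\[
\max\bigl\{1/n,\ \sqrt{q(1-q)/n}\bigr\}
\]
of $q$. Thus $n$ plays the role of the sample size, and the number of queries plays the role of the running time. The algorithm may be adaptive and randomized, and it must succeed for every permitted choice of answers.

\section{Main results}\label{sec:main}

\subsection{The estimator}

The inputs are a positive semidefinite matrix $\hat\Sigma$ with positive diagonal and a number $\lambda\in(0,1/4)$. Neither $d$ nor $M$ is used. We rescale the variables so that $\hat\Sigma_{ii}=1$, carry out the two steps below, and return $\hat K$ and $\hat s_i$ to the original scale. If a program is infeasible, the output is arbitrary.

\emph{Step 1: scales.} For each $i$, compute
\begin{equation}\label{eq:scale}
m_i=\min_{a\in\R^p\colon a_i=1}\Bigl\{\sqrt{a^\top\hat\Sigma a}+2\lambda\|a\|_1\Bigr\},\qquad \hat s_i=\sqrt2/m_i.
\end{equation}

\emph{Step 2: sparsify and debias.} Put $K^{(0)}=0$ and $\delta_t=2^{-t}$, and let $T$ be the first integer with $\delta_T<4\lambda$. For $t=0,\dots,T-1$ and each $i$, let $a^{(i)}$ minimize $\|a\|_1$ subject to
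\begin{equation}\label{eq:LP}
\|\hat\Sigma a-e_i\|_\infty\le2\lambda\hat s_i
\qquad\text{and}\qquad
|a_j-K^{(t)}_{ij}|\le\delta_t\hat s_i\hat s_j\quad\text{for all }j.
\end{equation}
With $A$ the matrix whose columns are the $a^{(i)}$, set
\begin{equation}\label{eq:debias}
K^{(t+1)}=A+A^\top-A^\top\hat\Sigma A.
\end{equation}
The output is $\hat K=K^{(T)}$.

The procedure solves $p$ second-order cone programs, for which a small constant relative accuracy is enough, and $O(p\log(1/\lambda))$ linear programs. It therefore runs in polynomial time.

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $K^\ast\in\G(p,d,M)$, and let $\hat\Sigma$ be positive semidefinite. If
\begin{equation}\label{eq:dev}
\cnorm{\hat\Sigma-\Sigma^\ast}\le\lambda\le\frac1{800\,d\sqrt M},
\end{equation}
then $s_i\le\hat s_i\le2s_i$ and
\[
|\hat K_{ij}-K^\ast_{ij}|\le4\lambda\sqrt{K^\ast_{ii}K^\ast_{jj}}\qquad\text{for all }i,j.
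\]
\end{theorem}

To read off a pattern, form the box
\[
\mathcal B=\{K\in\Sym(p)\colon|K_{ij}-\hat K_{ij}|\le4\lambda\hat s_i\hat s_j\text{ for all }i,j\}
\]
and put $\hat\I=\bigcup_{K\in\mathcal B}\I_K$. In Example~\ref{ex:forms}, this means declaring a form to be zero if it vanishes somewhere on $\mathcal B$, and taking its sign on $\mathcal B$ otherwise. For graphs, colors and SLOPE this takes polynomial time.

\subsection{Finite sample theory}

Assume that $\|a^\top X\|_{\psi_2}\le\nu\sqrt{a^\top\Sigma^\ast a}$ for all $a\in\R^p$. For Gaussian vectors, $\nu$ is an absolute constant.

\begin{corollary}\label{cor:pattern}
There are absolute constants $C_1,C_2$ with the following property. Let $K^\ast\in\G(p,d,M)$ have margin $\zeta$ for some polyhedral gauge, let $\beta\in(0,1/2)$, and take $\lambda=C_1\nu^2\sqrt{\log(p/\beta)/n}$. If
\[
n\ge C_2\,\nu^4\,(d^2M+\zeta^{-2})\log(p/\beta),
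\]
then $\hat\I=\I_{K^\ast}$ with probability at least $1-\beta$. In particular, for Gaussian data, $O\bigl((d^2M+\kappa^{-2})\log p\bigr)$ observations suffice to recover the signed graph on $\G(p,d,M,\kappa)$ in polynomial time.
\end{corollary}

\begin{proof}
For $a,b\in\mathcal A$, the product $(a^\top X)(b^\top X)$ has sub-exponential norm at most $\nu^2$. Bernstein's inequality \citep[Theorem~2.8.1]{Ver18} and a union bound give
\[
\P\bigl(\cnorm{\hat\Sigma-\Sigma^\ast}>\lambda\bigr)\le8p^2\exp(-cn\lambda^2/\nu^4)
\]
for $\lambda\le\nu^2$, with an absolute constant $c>0$. Choose $C_1$ so that this is at most $\beta$. Then choose $C_2$ so that $\lambda\le1/(800d\sqrt M)$ and $20\lambda<\zeta$.

On the event \eqref{eq:dev}, Theorem~\ref{thm:main} gives $K^\ast\in\mathcal B$, so $\I_{K^\ast}\subset\hat\I$. Every $K\in\mathcal B$ satisfies $|K_{ij}-K^\ast_{ij}|\le(16+4)\lambda s_is_j$, so $\I_K\subset\I_{K^\ast}$.
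\end{proof}

\subsection{Optimality}

The term $\kappa^{-2}\log p$ is needed by every estimator, already for a single edge at an unknown location \citep{WWR10}. The next two results concern the other term. The first shows that the threshold in \eqref{eq:dev} has the right order throughout the range of the parameters.

\begin{proposition}\label{prop:sharp}
Let $d\ge3$, $M\ge12$ and $p\ge d\sqrt M$. There are matrices $K_0,K_1\in\G(p,d,M,1/8)$ with different graphs, and a positive definite matrix $\hat\Sigma$, such that
\[
\cnorm{\hat\Sigma-K_0^{-1}}_{K_0}\le\frac{24}{d\sqrt M}
\qquad\text{and}\qquad
\cnorm{\hat\Sigma-K_1^{-1}}_{K_1}\le\frac{24}{d\sqrt M}.
\]
\end{proposition}

Proposition~\ref{prop:sharp} is about one norm. A method could do better by using other features of the data, and exhaustive search does. The following theorem shows that efficient statistical query algorithms do not, when $M\le d^{0.88}$.

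\begin{theorem}\label{thm:sq}
For every $\varepsilon\in(0,1)$ there are positive constants $C,c,d_0$ such that the following holds. Let $d\ge d_0$ and
\[
2\le M\le d^{0.88},\qquad \kappa\le(\log d)^{-3},\qquad p\ge d^{C},\qquad 1\le n\le d^{2-\varepsilon}M.
\]
Suppose that, for every $K^\ast\in\G(p,d,M,\kappa)$, an algorithm with a $\VSTAT(n)$ oracle for $N(0,(K^\ast)^{-1})$ returns the graph of $K^\ast$ with probability at least $1/2$. Then it makes at least $d^{\,c\log\log d}$ queries in the worst case.
\end{theorem}

Take $p=\lceil d^C\rceil$ and $\kappa=(\log d)^{-3}$. The number of queries is then superpolynomial in $p$. Corollary~\ref{cor:pattern} gives a polynomial-time method with $O(d^2M\log d)$ observations, while exhaustive search needs only $O(d\log^7d)$. The exponents $2$ and $1$ in $d^2M$ are thus sharp simultaneously.

\subsection{Comparison with the graphical lasso theory}

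Suppose that the variables have unit variance, and let $M=\max_iK^\ast_{ii}$. The graphical lasso theorem of \citet{GKNW25} assumes irrepresentability with a margin $\alpha\in(0,1)$. It tolerates an entrywise covariance deviation of at most $\alpha^2/(16\eta)$, where
\[
\eta=\min\Bigl\{d\,\opnorm{\Sigma^\ast}_\infty\opnorm{K^\ast}_\infty^2,\ \sum_{i,j}|K^\ast_{ij}|\Bigr\}\ge\min\{dM^2,p\}
\]
and $\opnorm{\cdot}_\infty$ is the largest absolute row sum. The resulting sufficient sample size is therefore at least of order $\alpha^{-4}\min\{d^2M^4,p^2\}\log p$.

Corollary~\ref{cor:pattern} removes $\alpha$ and replaces $M^4$ by $M$. It does so with a different estimator, and it assumes sub-Gaussianity of linear combinations rather than of single coordinates.

\section{Roadmap to the Proofs}\label{sec:roadmap}

\subsection{The contraction}

In this subsection we assume \eqref{eq:dev} and work on the scale where $\hat\Sigma_{ii}=1$.

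\begin{lemma}\label{lem:scale}
For every $i$, we have $s_i\le\hat s_i\le2s_i$.
\end{lemma}

Each half of Step 2 supplies what the other lacks. The debiased matrix is accurate entrywise but dense, and the linear program turns entrywise accuracy into $\ell_1$ accuracy. Debiasing in turn converts $\ell_1$ accuracy into better entrywise accuracy.

\begin{lemma}\label{lem:contract}
If $|K^{(t)}_{ij}-K^\ast_{ij}|\le\delta_ts_is_j$ for all $i,j$, then the programs \eqref{eq:LP} are feasible and
\[
|K^{(t+1)}_{ij}-K^\ast_{ij}|\le(\lambda+\delta_t/4)\,s_is_j\qquad\text{for all }i,j.
\]
\end{lemma}

\subsection{Planting a dependency}\label{sec:plant}

The lower bound hides an almost exact linear relation among about $d$ variables. It is built from many copies of one small model.

\begin{definition}\label{def:block}
A \emph{$(k,\tau,\pi_0)$-block} consists of a positive definite $p_0\times p_0$ matrix $K_0=\Sigma_0^{-1}$ and a random vector $x\in\{0,\pm1\}^{p_0}$ with exactly $k$ nonzero entries, such that:
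\begin{enumerate}
\item[(a)] $v=x^\top\Sigma_0x$ is not random;
\item[(b)] for every possible value of $x$, an independent copy $x'$ satisfies
\[
\P\bigl(|x^\top\Sigma_0x'|>\tau v\bigr)\le\pi_0.
\]
\end{enumerate}
\end{definition}

Fix a block, an integer $J\ge2$, a number $\mu>0$ and a dimension $p\ge J^2p_0$. Let $K_\circ$ be block diagonal, with $J^2$ copies of $K_0$ followed by an identity matrix. Arrange the copies in $J$ groups of $J$.

Draw $\omega=(x,j_1,\dots,j_J)$, where the $j_l$ are uniform on $\{1,\dots,J\}$ and all components are independent. Let $y_\omega\in\R^p$ equal $x$ on copy $j_l$ of group $l$, for each $l$, and zero elsewhere. The planted model is
\[
K_\omega=K_\circ+\mu\,y_\omega y_\omega^\top.
\]

\begin{lemma}\label{lem:plant}
Let $L\ge1$ be an integer, let $n\ge1$, and assume that
\begin{equation}\label{eq:overlap}
(L\tau/J)^2\le1/(16n).
\end{equation}
Suppose that, for every $\omega$, an algorithm with a $\VSTAT(n)$ oracle for $N(0,K_\omega^{-1})$ returns the graph of $K_\omega$ with probability at least $1/2$. Then its worst-case number of queries is at least
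\[
\frac1{128\,n\,\sqrt{1+\mu Jv}\;(\pi_0+1/L!)}.
\]
\end{lemma}

For $K_0=1$ and $x=1$, we have $k=\tau=1$ and $J$ may be of order $d$. This gives the known barrier $n\approx d^2$. In general $J$ is of order $d/k$, and the barrier is $n\approx d^2/(k\tau)^2$. We therefore need a block with $\tau$ much smaller than $1/k$. To match the upper bound, its variance inflation factors must be no larger than about $(k\tau)^{-2}$.

\subsection{A Markov field on the hypercube}\label{sec:cube}

Fix integers $h\ge4$ and $D>h^2$, and put
\[
R=hD,\qquad k=2^D,\qquad \mu=(e/2)^{2D},\qquad \gamma=2^{-R}\binom RD.
\]
The variables of the block are indexed by the cube $\{\pm1\}^R$. Let $W$ be the adjacency matrix of the cube and let $\mathcal L=(RI-W)/2$. The character $\chi_S(z)=\prod_{r\in S}z_r$ is an eigenvector of $\mathcal L$ with eigenvalue $|S|$. Define
\begin{equation}\label{eq:K0}
K_0=\gamma I+\mu(\mathcal L-DI)^2.
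\end{equation}
A draw from $N(0,K_0^{-1})$ is a random multilinear form of degree $D$, with variance one at each point, plus a noise field whose covariance is at most $\mu^{-1}I$.

Let $c\colon\{1,\dots,R\}\to\{1,\dots,D\}$ be a uniformly random coloring that uses each color exactly $h$ times. For $\sigma\in\{\pm1\}^D$, the point $\sigma\circ c$ of the cube has coordinates $\sigma_{c(r)}$. These $k$ points are distinct. Set
\begin{equation}\label{eq:x}
x_c=\sum_{\sigma\in\{\pm1\}^D}\sigma_1\cdots\sigma_D\;e_{\sigma\circ c}.
\end{equation}
This signed sum is the one in Glynn's formula for the permanent \citep{Glynn10}. Among the sets $S$ of size $D$, it selects those that contain every color once, as in color coding \citep{AYZ95}. It has $2^D$ terms, while the selected sets form a fraction of only about $e^{-D}$ when $h$ is large. The gap between $2$ and $e$ is the source of the lower bound.

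\begin{lemma}\label{lem:cube}
Let $\eta_h=(2+\log h)/h$.
\begin{enumerate}
\item[(i)] Each row of $K_0$ has at most $R^2$ nonzero entries. The off-diagonal entries are integer multiples of $\mu/2$, and the diagonal entries are at most $\mu(R^2-1)$. The diagonal entries of $\Sigma_0=K_0^{-1}$ are at most $2$.
\item[(ii)] The pair $(K_0,x_c)$ is a $(k,\tau,\pi_0)$-block with $v\le2k^2$ and
\[
\tau=2e^{-(1-\eta_h)D},\qquad \pi_0=2^D(h^2/D)^{D/h}.
\]
\end{enumerate}
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses and the conclusions are invariant under rescaling, so we may assume $\hat\Sigma_{ii}=1$. Lemma~\ref{lem:scale} gives the first assertion.

We show by induction that $|K^{(t)}_{ij}-K^\ast_{ij}|\le\delta_ts_is_j$ for $t\le T$. For $t=0$, this follows from the positive definiteness of $K^\ast$. For $t<T$ we have $\lambda\le\delta_t/4$, so Lemma~\ref{lem:contract} gives the bound with $\delta_t/2=\delta_{t+1}$. Finally, $\delta_T<4\lambda$.
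\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Choose $h\ge4$ with $3\eta_h\le\varepsilon/2$, and put $C=h+2$ and $L=\lceil\log d\rceil$. Throughout, $d$ is large in terms of $\varepsilon$. In each of the two cases below we take $J=\lfloor d/(2k)\rfloor$, check that every $K_\omega$ lies in $\G(p,d,M,\kappa)$, and verify \eqref{eq:overlap}.

\emph{Case 1: $M\le d^{\varepsilon/2}$.}
Take $K_0=1$, $x=1$ and $\mu=1$, so that $k=\tau=v=1$ and $\pi_0=0$. Then $K_\omega=I+y_\omega y_\omega^\top$ belongs to $\G(p,d,2,1/2)$. Moreover,
\[
n(L\tau/J)^2\le16L^2d^{-\varepsilon/2}\le1/16.
\]

\emph{Case 2: $M>d^{\varepsilon/2}$.}
Use the block of Section~\ref{sec:cube}, with $D$ the largest integer such that
\[
2\mu R^2=2h^2D^2(e/2)^{2D}\le M.
\]
By maximality, $M\le16h^2D^2\mu$. Since $M>d^{\varepsilon/2}$, it follows that $D\ge c_1\log d$ for some $c_1=c_1(\varepsilon)>0$. Since $\mu\le d^{0.88}$,
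\[
D\le\frac{0.88\log d}{2-2\log2}\le1.44\log d,\qquad k=2^D\le d^{0.999}.
\]
Hence $J\ge2$ and $J\ge d/(4k)$, and $J^22^R\le d^{h+2}\le p$.

We check membership in the class using Lemma~\ref{lem:cube}(i). Each row of $K_\omega$ has at most $R^2+Jk\le d$ nonzero entries. The diagonal entries of $K_\omega$ are at most $\mu R^2$. Those of $K_\omega^{-1}$ are at most $2$, because $K_\omega^{-1}\preceq K_\circ^{-1}$. The variance inflation factors are therefore at most $2\mu R^2\le M$. The off-diagonal entries of $K_\omega$ are integer multiples of $\mu/2$, so every nonzero partial correlation is at least $1/(2R^2)\ge(\log d)^{-3}$ in absolute value.

Next, $k^2e^{-2D}=1/\mu$ and $e^{2\eta_hD}\le d^{3\eta_h}\le d^{\varepsilon/2}$. Therefore
\[
n\Bigl(\frac{L\tau}J\Bigr)^2
\le d^{2-\varepsilon}M\cdot L^2\cdot4e^{-2D}d^{\varepsilon/2}\cdot\frac{16k^2}{d^2}
=64L^2\,\frac M\mu\,d^{-\varepsilon/2}\le\frac1{16},
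\]
since $M/\mu\le16h^2D^2=O(\log^2d)$.

\emph{Conclusion.}
In both cases $n\le d^3$ and $\mu Jv\le\mu dk\le d^3$. In both cases also
\[
\pi_0+1/L!\le d^{-c_2\log\log d}
\]
for some $c_2=c_2(\varepsilon)>0$, where in Case 2 we use $c_1\log d\le D\le1.44\log d$. Lemma~\ref{lem:plant} now gives the theorem with $c=c_2/2$.
\end{proof}

\begin{remark}
The restriction on $M$ comes from the requirement that one planted vector fit in a neighborhood, that is, $2^D\le d$. This allows $\mu$ up to $d^{2/\log2-2}$, and $2/\log2-2=0.885\ldots$.
\end{remark}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs of the contraction lemmas}

We first record some consequences of \eqref{eq:dev} on the scale $\hat\Sigma_{jj}=1$. Since $|1-\Sigma^\ast_{jj}|\le\lambda\Sigma^\ast_{jj}$, we have $1/4\le\Sigma^\ast_{jj}\le4$, and hence $s_j\le2\sqrt M$. Let $S_i$ be the support of $\theta_i$, and put
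\[
r_i=\hat\Sigma\theta_i-e_i=(\hat\Sigma-\Sigma^\ast)\theta_i,\qquad \Lambda=2d\sqrt M.
\]
Then
\begin{equation}\label{eq:facts}
\|r_i\|_\infty\le2\lambda s_i,\qquad
|\theta_i^\top\hat\Sigma\theta_j-K^\ast_{ij}|\le\lambda s_is_j,\qquad
\sum_{j\in S_i}s_j\le\Lambda,\qquad
\lambda\Lambda\le\frac1{400}.
\end{equation}
Since $|K^\ast_{ij}|\le s_is_j$, we also have $\|\theta_i\|_1\le\Lambda s_i$.

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
The vector $\theta_i/s_i^2$ is admissible in \eqref{eq:scale}. By \eqref{eq:facts},
\[
m_i\le\frac{\sqrt{1+\lambda}+2\lambda\Lambda}{s_i}\le\frac{\sqrt2}{s_i}.
\]
Conversely, let $a_i=1$. The Cauchy--Schwarz inequality for the form $\hat\Sigma$ gives
\[
1=a^\top\hat\Sigma\theta_i-a^\top r_i
\le\sqrt{1+\lambda}\,s_i\sqrt{a^\top\hat\Sigma a}+2\lambda s_i\|a\|_1.
\]
Hence $m_i\ge1/(\sqrt2\,s_i)$. The two bounds give $s_i\le\sqrt2/m_i\le2s_i$.
\end{proof}

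\begin{proof}[Proof of Lemma~\ref{lem:contract}]
By \eqref{eq:facts}, Lemma~\ref{lem:scale} and the hypothesis, $\theta_i$ satisfies \eqref{eq:LP}. Put $\Delta_i=a^{(i)}-\theta_i$. The two constraints in \eqref{eq:LP} give
\[
\|\hat\Sigma\Delta_i\|_\infty\le2\lambda\hat s_i+2\lambda s_i\le6\lambda s_i,
\qquad
|(\Delta_i)_j|\le\delta_t\hat s_i\hat s_j+\delta_ts_is_j\le5\delta_ts_is_j.
\]
Since $\|a^{(i)}\|_1\le\|\theta_i\|_1$, the $\ell_1$ norm of $\Delta_i$ outside $S_i$ is at most its $\ell_1$ norm on $S_i$. Therefore
\[
\|\Delta_i\|_1\le2\sum_{j\in S_i}5\delta_ts_is_j\le10\,\delta_t\Lambda s_i.
\]
Substitute $a^{(i)}=\theta_i+\Delta_i$ and $\hat\Sigma\theta_i=e_i+r_i$ into \eqref{eq:debias}. The terms $(\Delta_i)_j$ and $(\Delta_j)_i$ cancel, and we obtain
\[
K^{(t+1)}_{ij}-K^\ast_{ij}
=\bigl(K^\ast_{ij}-\theta_i^\top\hat\Sigma\theta_j\bigr)-\Delta_i^\top r_j-\Delta_j^\top r_i-\Delta_i^\top\hat\Sigma\Delta_j.
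\]
By H\"older's inequality, the absolute value of the right-hand side is at most
\[
\bigl(\lambda+10\,\delta_t\Lambda\,(2\lambda+2\lambda+6\lambda)\bigr)s_is_j
=(\lambda+100\lambda\Lambda\delta_t)\,s_is_j\le(\lambda+\delta_t/4)\,s_is_j.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

Let $J=\lfloor(d-1)/2\rfloor\ge d/4$ and $\ell=\lfloor\sqrt{M/3}\rfloor$. Then $\ell\ge2$ and $\ell\ge\sqrt M/3$. Put $\rho=1-\ell^{-2}$.

Let $\Sigma_0=K_0^{-1}$ be block diagonal, with $J$ copies of the autoregressive covariance $(\rho^{|i-j|})_{0\le i,j\le\ell}$ followed by an identity matrix. This is possible because $J(\ell+1)\le d\sqrt M\le p$. On each copy, $K_0$ is tridiagonal. Its diagonal entries are $1/(1-\rho^2)$ or $(1+\rho^2)/(1-\rho^2)$, and so lie in $[\ell^2/2,2\ell^2]$. Its nonzero off-diagonal entries have absolute value $\rho/(1-\rho^2)\ge3\ell^2/8$.

Let $y$ equal $e_0-e_\ell$ on each copy and zero elsewhere, and set
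\[
K_1=K_0+\ell^2yy^\top,\qquad \hat\Sigma=K_1^{-1}.
\]
The added edges join endpoints of the paths, which are not adjacent in $K_0$. Both precision matrices have at most $2J+1\le d$ nonzero entries per row and diagonal entries at most $3\ell^2\le M$. Both covariance matrices have diagonal entries at most $1$. Hence $K_0,K_1\in\G(p,d,M,1/8)$, and their graphs differ. The deviation of $\hat\Sigma$ from $K_1^{-1}$ is zero.

Put $g=1-\rho^\ell$, so that $1/(2\ell)\le g\le1/\ell$, and let $V=y^\top\Sigma_0y=2Jg$. The Sherman--Morrison formula gives
\[
\hat\Sigma-\Sigma_0=-\frac{\Sigma_0yy^\top\Sigma_0}{\ell^{-2}+V},
\qquad\text{hence}\qquad
\cnorm{\hat\Sigma-\Sigma_0}_{K_0}\le\max_{a\in\mathcal A}\frac{(a^\top\Sigma_0y)^2}V.
\]
For $a=e_j$ in one of the copies, $|a^\top\Sigma_0y|=|\rho^j-\rho^{\ell-j}|\le g$, so the ratio is at most $1/(2J\ell)$. For $a=K_0e_j/\sqrt{(K_0)_{jj}}$, the ratio equals $y_j^2/(V(K_0)_{jj})\le2/(J\ell)$. Coordinates outside the copies contribute zero. Finally, $2/(J\ell)\le24/(d\sqrt M)$. \qed

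\subsection{Proof of Lemma~\ref{lem:plant}}

We follow the correlation method of \citet{FGRVX17}. Let $P_\omega$ and $P_\circ$ be the centered Gaussian laws with precision matrices $K_\omega$ and $K_\circ$. Put $s=\mu Jv$ and $\pi=\pi_0+1/L!$.

\emph{Step 1: correlations.}
The likelihood ratio of $P_\omega$ to $P_\circ$ is
\[
Z_\omega(X)=\sqrt{1+s}\,\exp\bigl(-\mu(y_\omega^\top X)^2/2\bigr).
\]
Under $P_\circ$, the variables $y_\omega^\top X$ and $y_{\omega'}^\top X$ have variance $Jv$ and correlation
\[
t=t(\omega,\omega')=\frac NJ\cdot\frac{x^\top\Sigma_0x'}v,\qquad N=\#\{l\colon j_l=j_l'\}.
\]
A two-dimensional Gaussian integral gives
\[
\E_\circ\bigl[(Z_\omega-1)(Z_{\omega'}-1)\bigr]=\frac{1+s}{\sqrt{(1+s)^2-s^2t^2}}-1.
\]
This quantity is always at most $\sqrt{1+s}$. If $t^2\le1/2$, it is at most $(1-t^2)^{-1/2}-1\le t^2$.

Fix $\omega$ and draw $\omega'$. The count $N$ is binomial with parameters $J$ and $1/J$, so $\P(N\ge L)\le\binom JLJ^{-L}\le1/L!$. By Definition~\ref{def:block} and \eqref{eq:overlap},
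\begin{equation}\label{eq:tail}
\P_{\omega'}\bigl(t^2>1/(16n)\bigr)\le\pi.
\end{equation}

\emph{Step 2: one query.}
Fix a query $\varphi$, and write $q=\E_\circ\varphi$ and $q_\omega=\E_{P_\omega}\varphi$. Replacing $\varphi$ by $1-\varphi$ if necessary, assume $q\le1/2$. If $q=0$, then $q_\omega=0$ for all $\omega$, so assume $q>0$.

Let $\mathcal S$ be the set of $\omega$ with $q_\omega-q>\sqrt{q/(8n)}$, and suppose that it has probability $\beta>0$. Put $G=\E[Z_\omega-1\mid\omega\in\mathcal S]$. Then $\E_\circ[\varphi G]>\sqrt{q/(8n)}$ and $\E_\circ\varphi^2\le q$. By the Cauchy--Schwarz inequality, Step 1 and \eqref{eq:tail},
\[
\frac1{8n}<\E_\circ G^2\le\frac1{16n}+\sqrt{1+s}\,\frac\pi\beta.
\]
Hence $\beta<16n\pi\sqrt{1+s}$. The same argument applies to negative deviations. So, outside a set of $\omega$ of probability at most $32n\pi\sqrt{1+s}$,
\begin{equation}\label{eq:close}
|q_\omega-q|\le\sqrt{q/(8n)}.
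\end{equation}

Under \eqref{eq:close}, the number $q$ is a permitted answer for $P_\omega$. Indeed, if $q\le8/n$, the right-hand side of \eqref{eq:close} is at most $1/n$. If $q>8/n$, it is at most $q/8$. Then $7q/8\le q_\omega\le9/16$, and so $q_\omega(1-q_\omega)\ge q/8$.

\emph{Step 3: all queries.}
Let the oracle return $\E_\circ\varphi$ whenever this is permitted, and the exact mean otherwise. Suppose that the algorithm makes at most $Q$ queries, and fix its internal randomness. Running it with the answers $\E_\circ\varphi$ produces a list of queries and an output that do not depend on $\omega$. By Step 2, this is the actual run for all $\omega$ outside a set of probability at most $32Qn\pi\sqrt{1+s}$.

The graph of $K_\omega$ determines $(j_1,\dots,j_J)$, since the chosen copies are exactly those with an edge to another copy. A fixed output is therefore correct with probability at most $J^{-J}\le1/4$. Averaging over $\omega$ and the internal randomness gives
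\[
\tfrac12\le\tfrac14+32Qn\pi\sqrt{1+s},
\]
which is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:cube}}

\emph{Part (i).}
Let $W_2$ be the indicator matrix of pairs at Hamming distance two. Then $W^2=RI+2W_2$, so
\[
(\mathcal L-DI)^2=\bigl((R/2-D)^2+R/4\bigr)I-(R/2-D)W+\tfrac12W_2.
\]
Each row has at most $1+R+\binom R2\le R^2$ nonzero entries, and the off-diagonal entries are integer multiples of $1/2$. Since $\gamma\le1\le\mu$, the diagonal entries of $K_0$ are at most $\mu(1+R^2/4+R/4)\le\mu(R^2-1)$.

The eigenvalue of $\Sigma_0$ on $\chi_S$ is
\[
w_S=\frac1{\gamma+\mu(|S|-D)^2}.
\]
It equals $1/\gamma$ when $|S|=D$, and it is at most $1/\mu$ otherwise. Hence each diagonal entry of $\Sigma_0$ equals $2^{-R}\sum_Sw_S\le1+1/\mu\le2$.

\emph{Part (ii).}
Call $S$ \emph{$c$-odd} if it meets every color class of $c$ in an odd number of points. From \eqref{eq:x},
\[
x_c^\top\chi_S=\prod_{i=1}^D\sum_{\sigma_i=\pm1}\sigma_i^{\,1+|S\cap c^{-1}(i)|}=k\,\mathbf 1\{S\text{ is $c$-odd}\}.
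\]
By Plancherel's identity,
\begin{equation}\label{eq:planch}
x_c^\top\Sigma_0x_{c'}=k^2\,2^{-R}\sum_{S\text{ $c$-odd and $c'$-odd}}w_S.
\end{equation}
All terms are nonnegative. For $c'=c$, the sum does not depend on $c$, by symmetry. This gives property (a) of Definition~\ref{def:block}. The entries of $\Sigma_0$ are at most $2$ in absolute value, so $v\le2k^2$. There are $h^D$ sets of size $D$ that are $c$-odd, and keeping only these gives
\begin{equation}\label{eq:v}
v\ge\frac{k^2h^D}{\binom RD}\ge k^2\,\frac{D!}{D^D}\ge k^2e^{-D}.
\end{equation}

\emph{A bipartite multigraph.}
Fix $c$ and $c'$. Form the bipartite multigraph $H$ with $D$ vertices on each side and with one edge $(c(r),c'(r))$ for each $r\in\{1,\dots,R\}$. It is $h$-regular. Let $B$ be its $D\times D$ biadjacency matrix, and let $\xi$ be its number of connected components. The sets $S$ in \eqref{eq:planch} are the edge sets of $H$ in which every vertex has odd degree.

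Those of size $D$ are the perfect matchings of $H$, and there are $\per B$ of them. To count all of them, note that the incidence matrix of $H$ has rank $2D-\xi$ over $\mathbb F_2$. So there are at most $2^{R-2D+\xi}$ such sets. Since $k^2=2^{2D}$, identity \eqref{eq:planch} gives
\[
0\le x_c^\top\Sigma_0x_{c'}\le\frac{k^2\per B}{\binom RD}+\frac{2^\xi}\mu.
\]
Divide by $v$, and use \eqref{eq:v} together with $\mu k^2=e^{2D}$. We obtain
\begin{equation}\label{eq:ratio}
\frac{x_c^\top\Sigma_0x_{c'}}v\le\frac{\per B}{h^D}+2^\xi e^{-D}.
\end{equation}

\emph{Few repeated edges imply small overlap.}
Call a row of $B$ \emph{bad} if it has an entry at least $2$, and let $b$ be the number of bad rows. Suppose that $b\le D/h$.

Br\'egman's inequality \citep{Bregman73} states that a square $0/1$ matrix with positive row sums $n_i$ has permanent at most $\prod_i(n_i!)^{1/n_i}$. Write each bad row as a sum of $h$ standard basis vectors, and expand the permanent by multilinearity. This gives $\per B\le h^b(h!)^{(D-b)/h}$. Using $h!\le eh\,(h/e)^h$, we get
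\[
\frac{\per B}{h^D}\le\Bigl(\frac{(h!)^{1/h}}h\Bigr)^{D-b}
\le\exp\Bigl(-D\Bigl(1-\frac1h\Bigr)\Bigl(1-\frac{1+\log h}h\Bigr)\Bigr)\le e^{-(1-\eta_h)D}.
\]
A component of $H$ that contains a row which is not bad contains at least $h$ columns. There are at most $D/h$ such components, and each other component contains a bad row. Hence $\xi\le2D/h$ and $2^\xi e^{-D}\le e^{-(1-\eta_h)D}$. By \eqref{eq:ratio}, $|x_c^\top\Sigma_0x_{c'}|\le\tau v$.

\emph{Many repeated edges are unlikely.}
Fix $c$, draw $c'$, and put $b_0=\lceil D/h\rceil$. If $b>D/h$, then there are $b_0$ color classes of $c$, each containing a pair of points on which $c'$ is constant. There are at most $2^D(h^2/2)^{b_0}$ choices for the classes and the pairs, and the chosen pairs are disjoint.

For a fixed choice, reveal $c'$ one point at a time, pair by pair. Fewer than $2D$ points have been revealed before any step. So the second point of a pair receives the color of the first with conditional probability at most $h/(R-2D)\le2/D$. Since $D>h^2$,
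\[
\P(b>D/h)\le2^D(h^2/D)^{b_0}\le\pi_0.
\]
This proves property (b) of Definition~\ref{def:block}. \qed

\end{document}
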